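\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=22mm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\la}{\lambda}
\newcommand{\re}{\mathrm{e}}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\bb}{\mathbf{b}}
\numberwithin{equation}{section}

\title{The arithmetic of well posed multipoint problems\\ for linear dispersive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the multipoint conditions that give a well posed problem for $q_t\pm i(-i\partial_x)^nq=0$ on an interval, for almost every position of the nodes. The classification covers all conditions when $n$ is odd, and all real conditions of Bitsadze--Samarskii type when $n$ is even. It is expressed through one index, computed by finitely many algebraic operations from the coefficients. For some conditions, already for the Schr\"odinger and Airy equations, the problem is well posed at almost all nodes and at all rationally independent algebraic nodes, yet ill posed on a dense $G_\delta$ set.

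At rationally dependent nodes the question contains general problems of Diophantine approximation. We give an explicit family of fifth order problems which are all ill posed if and only if Littlewood's conjecture is true.
\end{abstract}

\section{Introduction}

A \emph{multipoint} condition couples the values of a solution at the ends of an interval with its values at interior nodes. Such conditions go back at least to Bitsadze and Samarskii~\cite{BS}, and they arise from integral constraints and from feedback through point sensors. Pelloni and Smith~\cite{PS} used the Fokas transform to solve multipoint problems for linear evolution equations of any order, assuming well-posedness. They gave sufficient criteria for the heat equation, observed that these break down for the Schr\"odinger equation, and left open the characterisation of the well posed conditions. Integral conditions for the heat and Airy equations were later treated in~\cite{MS,NS}, under hypotheses that keep the spectrum away from the dangerous directions.

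For two-point problems the corresponding question is studied in~\cite{FP,Pel,Smi1,Smi2}. The criterion of~\cite{Smi2} combines a decay condition with a bound on the position of the zeros of a determinant. With two points, those zeros can be computed asymptotically. With interior nodes they are governed by an almost periodic function, and a criterion stated in terms of zeros does not reveal which conditions are well posed. In this paper we answer that question. The answer is partly algebraic and partly arithmetic.

\medskip
The following problem, with nodes $0<\eta_1<\dots<\eta_m$ and $m\geq2$, shows what can happen.

\smallskip
{\em Find $q(x,t)$, $0<x<\eta_m$, with given initial datum, such that $iq_t+q_{xx}=0$ and}
\begin{equation}\label{intro}
q_x(0,t)=g_0(t),\qquad q_x(\eta_m,t)=\frac1{m-1}\sum_{r=1}^{m-1}q_x(\eta_r,t)+q(0,t)+g_1(t).
\end{equation}
Without the lower order term $q(0,t)$, this problem is well posed for all nodes. With that term, it is ill posed for almost all nodes if $m\leq3$, and well posed for almost all nodes if $m\geq4$. For $m=4$ it is well posed at $(\sqrt2,\sqrt3,\sqrt5,\sqrt7)$ and ill posed at $(1,5,9,13)$. These are instances of our main result.

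\begin{thm}\label{thm:main}
Consider problem~\eqref{IMVP}, with arbitrary coefficients if $n$ is odd, and with real conditions of Bitsadze--Samarskii type if $n$ is even. Let $\tau\in\{0,\frac12,1,\frac32,\dots,\infty\}$ be the index of the coefficients, defined in section~\ref{sec:index}. Let $\mathcal I$ be the set of node vectors $(\eta_1,\dots,\eta_m)$ at which the problem is ill posed.

\textup{\textbf{(a)}} If $\tau=\infty$, then $\mathcal I$ is empty. If $\tau<\infty$, then $\mathcal I$ contains a dense $G_\delta$ set.

\textup{\textbf{(b)}} If $\tau\leq1$, then $\mathcal I$ has full Lebesgue measure. If $\tau>1$, then $\mathcal I$ has measure zero.

\textup{\textbf{(c)}} Let $\eta_1,\dots,\eta_m$ be algebraic and linearly independent over $\Q$. If $\tau<1$, the problem is ill posed. If $\tau>1$ and condition \textup{(H)} of section~\ref{sec:index} holds, it is well posed.
\end{thm}

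Our second result shows what a classification at \emph{every} node vector would have to contain. Write $\langle\theta\rangle$ for the representative of $\theta$ modulo $1$ in $(0,1]$, and put $w_0=-2$, $w_{\pm1}=1$.

\begin{thm}\label{thm:Littlewood}
For $\theta_1,\theta_2\in\R$ and $\kappa>0$, consider $q_t+\partial_x^5q=0$ on $(0,1)$ with the multipoint conditions whose homogeneous form is
\begin{gather*}
\partial_x^jq(0,t)=\partial_x^jq(1,t),\qquad j=0,1,2,3,\\
\partial_x^4q(1,t)-\partial_x^4q(0,t)=10^{-3}\Big[\kappa\,\partial_x^2q(1,t)+\sum_{j,j'=-1}^1w_jw_{j'}\,\partial_x^4q(\langle j\theta_1+j'\theta_2\rangle,t)\Big].
\end{gather*}
Let $\mathcal L=\liminf_{l\to\infty}l\,|\sin(\pi l\theta_1)\sin(\pi l\theta_2)|$, where $l$ is an integer. The problem is well posed if $\kappa<(8\pi\mathcal L)^2$ and ill posed if $\kappa>(8\pi\mathcal L)^2$.
\end{thm}

Littlewood's conjecture asserts that $\mathcal L=0$ for all $\theta_1,\theta_2$ (see~\cite{EKL}). It is therefore equivalent to the ill-posedness of every problem in this family.

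Several ingredients are old. The reduction of well-posedness to an estimate in a logarithmic region follows Hadamard, Petrovskii and Chazarain~\cite{Cha}. Sums of moduli of coefficients are familiar from delay equations with independent delays~\cite{AH}, and from second order multipoint eigenvalue problems~\cite{Ryn}. The encoding of approximation constants in the sign of a recurrence sequence is an idea of Ouaknine and Worrell~\cite{OW}. Diophantine conditions are also known to govern problems with small divisors~\cite{BD,GW}. In the smooth theory of such problems a polynomially small divisor is harmless, so only Liouville numbers matter. Here a near resonance moves an eigenvalue into the unstable half plane, and the exact exponent of approximation matters. We know of no earlier result of this kind for initial-multipoint value problems.

The paper is organised as follows. Section 2 formulates the problem and defines the index. Section 3 reduces well-posedness to an estimate for an exponential polynomial. Theorem~\ref{thm:main} is proved in section 4 for odd order and in section 5 for even order, each time with an example. Section 6 treats dependent nodes and proves theorem~\ref{thm:Littlewood}. Two proofs are given in the appendices.

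\section{Formulation of the problem}

Let $n\geq2$, $T>0$ and $0=\eta_0<\eta_1<\dots<\eta_m$. The length $\eta_m$ is counted among the variable nodes. Given a complex array $b=(b^r_{kj})$, define $Uv\in\C^n$ by
\[
(Uv)_j=\sum_{k=0}^{n-1}\sum_{r=0}^mb^r_{kj}v^{(k)}(\eta_r),\qquad j=0,\dots,n-1.
\]
We study the problem
\begin{equation}\label{IMVP}
q_t+i(-i\partial_x)^nq=0\ \text{ on }[0,\eta_m]\times[0,T],\qquad q(\cdot,0)=q_0,\qquad Uq(\cdot,t)=g(t).
\end{equation}
Smooth data are \emph{compatible} if $g^{(l)}(0)=U\big([-i(-i\partial_x)^n]^lq_0\big)$ for all $l\geq0$. The problem is \emph{well posed} if, for all smooth compatible data, it has exactly one solution smooth on the closed rectangle. Continuous dependence then follows from the open mapping theorem.

For even $n$, the conditions are of \emph{Bitsadze--Samarskii type} if $n/2$ of them involve only the point $x=0$. The other $n/2$ may involve all the nodes. Whenever $n$ is even, we assume that $b$ is real and of this type.

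The equation with the opposite sign reduces to~\eqref{IMVP}, by reflection of the interval if $n$ is odd and by complex conjugation if $n$ is even.

\subsection{The index}\label{sec:index}

Let $\alpha=\re^{2\pi i/n}$ and $h=\lfloor(n-1)/2\rfloor$. Let $\bb^r(\la)$ be the column vector with entries $\sum_kb^r_{kj}(i\la)^k$, and let
\[
\mathcal B(\la)=\big[\bb^0(\alpha\la),\dots,\bb^0(\alpha^h\la),\ \bb^m(\alpha^{-1}\la),\dots,\bb^m(\alpha^{-h}\la)\big].
\]
We define polynomials $\delta_0,\dots,\delta_m$, a reference index $r_*$ and a threshold $K$ by
\begin{align*}
n\text{ odd:}&\quad\delta_r=\det[\bb^r(\la),\mathcal B(\la)],&&r_*=0,\quad K=n-1,\\
n\text{ even:}&\quad\delta_r=\epsilon_r\,i\det[\bb^r(\la),\bb^0(-\la),\mathcal B(\la)],&&r_*=m,\quad K=2n-2,
\end{align*}
where $\epsilon_0=\frac12$ and $\epsilon_r=1$ otherwise. These polynomials do not depend on the nodes. If $\delta_{r_*}\not\equiv0$, put
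\[
\rho_r=-\delta_r/\delta_{r_*},\qquad S(\xi)=\sum_{r\neq r_*}|\rho_r(\xi)|.
\]
For large positive $\xi$, the function $S$ is a convergent Laurent series in $1/\xi$. There are three cases.
\begin{description}
\item[Supercritical:] $\delta_{r_*}\equiv0$, or $1<S(\infty)\leq\infty$. We set $\tau(b)=0$.
\item[Subcritical:] $S(\xi)\leq1+O(\xi^{-K})$ as $\xi\to+\infty$. We set $\tau(b)=\infty$.
\item[Critical:] $S(\xi)=1+\kappa\xi^{-k}+O(\xi^{-k-1})$ with $\kappa>0$ and $1\leq k<K$. Let $j_r\in\{0,1,\dots,\infty\}$ be the order of vanishing of $\rho_r$ at infinity. We set
\[
\tau(b)=\frac12\sum_{r=1}^m(k-j_r)_+-\frac k2 .
\]
\end{description}
The \emph{index} is $\tau=\min\{\tau(b),\tau(\bar b)\}$. Part (c) of theorem~\ref{thm:main} uses the following condition on each of $b$, $\bar b$ that is critical.
\begin{itemize}
\item[(H)] The leading coefficients of the nonzero $\delta_r$ have arguments in $\pi\Q$, and $j_r<k$ for at least three indices $r\geq1$.
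\end{itemize}
For $n=2$ and $n=3$ a critical array has $k=1$, so the second half of (H) follows from $\tau>1$. For $n=2$ the first half always holds, since each $\delta_r$ is a polynomial in $i\la$ with real coefficients, multiplied by $i$.

\section{Reduction to an exponential polynomial}

Let $\Omega_C=\{s\in\C:\Re s\geq C\log(2+|\Im s|)\}$. The next statement is of a standard kind. It is proved in appendix~\ref{appA}.

\begin{prop}\label{prop:Hadamard}
Problem~\eqref{IMVP} is well posed if and only if there are $C,N>0$ such that
\begin{equation}\label{est}
\|v\|_\infty\leq|s|^N|Uv|\qquad\text{whenever }s\in\Omega_C\text{ and }sv+i(-i\partial_x)^nv=0.
\end{equation}
\end{prop}

For any solution of this ordinary differential equation, $\|v^{(n)}\|_\infty=|s|\,\|v\|_\infty$. By interpolation,
\begin{equation}\label{interp}
\|v^{(j)}\|_\infty\leq C_j|s|^{j/n}\|v\|_\infty,\qquad|s|\geq1,\quad j\geq0.
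\end{equation}

\subsection{The determinant}

Put $s=-i\la^n$, and write $\la=\xi+iy$ throughout. Let $\Sigma$ be the sector $0\leq\arg\la\leq\pi/2n$ if $n$ is odd, and $0\leq\arg\la\leq\pi/n$ if $n$ is even. Set
\[
W_C=\{\la\in\Sigma:|\la|\geq C,\ \Im\la^n\geq C\log|\la|\}.
\]
In the part $\arg\la\leq\pi/2n$ of $\Sigma$ we have $\Im\la^n\asymp\xi^{n-1}y$. Define
\[
F(\la)=\sum_{r=0}^m\delta_r(\la)\re^{i\eta_r\la}\quad(n\text{ odd}),\qquad F(\la)=\re^{i\eta_m\la}\Delta(\la)\quad(n\text{ even}),
\]
where $\Delta$ is the entire function equal to $\Re\sum_{r=0}^m\delta_r(\xi)\re^{i\eta_r\xi}$ on the real axis. We call $b$ \emph{admissible} at given nodes if $|F(\la)|\geq|\la|^{-N}$ on $W_C$ for some $C,N$.

\begin{lem}\label{lem:det}
Problem~\eqref{IMVP} is well posed if and only if both $b$ and $\bar b$ are admissible. For even $n$, the polynomial $\delta_0$ is real on $\R$.
\end{lem}

\begin{proof}
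For even $n$, the sector $\Sigma$ corresponds to the half plane $\Re s\geq0$. For odd $n$ it corresponds to the quadrant $\Re s\geq0\geq\Im s$. In that case the PDE is real, so estimate~\eqref{est} in the other quadrant is the same estimate for $\bar b$. Up to a change of $C$, the regions $\Omega_C$ and $W_C$ correspond to each other.

As a basis of solutions take $\re^{i\la x}$, followed by $\re^{-i\la(x-\eta_m)}$ if $n$ is even, and then
\[
\re^{i\alpha^p\la x},\qquad\re^{i\alpha^{-p}\la(x-\eta_m)},\qquad p=1,\dots,h.
\]
For $\la\in\Sigma$ these are bounded by $1$ on the interval. Each coefficient of $v$ in this basis is obtained from the derivatives of $v$ at one endpoint by inverting a Vandermonde matrix. By~\eqref{interp}, the norm of the coefficient vector is therefore comparable to $\|v\|_\infty$. The matrix $M(\la)$ of $U$ in this basis is polynomially bounded. Hence~\eqref{est} is equivalent to a bound $|\det M|\geq|\la|^{-N}$.

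The last $2h$ basis functions are boundary layers, and their columns equal $\mathcal B(\la)+O(\re^{-c|\la|})$. For odd $n$ this gives $\det M=F+O(\re^{-c|\la|})$. For even $n$ it gives
\[
\det M=\re^{i\eta_m\la}\sum_{r,r'}\delta_{rr'}(\la)\re^{i(\eta_r-\eta_{r'})\la}+O(\re^{-c|\la|}),\qquad\delta_{rr'}=\det[\bb^r(\la),\bb^{r'}(-\la),\mathcal B(\la)].
\]
If $r,r'\geq1$, then $n/2+1$ columns of the last determinant vanish in the same $n/2$ rows, so $\delta_{rr'}=0$. Since $b$ is real, $\overline{\bb^r(z)}=\bb^r(-\bar z)$. At real $\la$, conjugation thus reverses the order of each of the two groups of columns of $\mathcal B$, and $\overline{\delta_{rr'}(\xi)}=-\delta_{r'r}(\xi)$. Therefore $\delta_0$ is real on $\R$ and $\det M=-2iF+O(\re^{-c|\la|})$. Exponentially small errors do not affect a polynomial lower bound.
\end{proof}

If $b$ is not admissible, there is a sequence in $\Sigma$ along which
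\begin{equation}\label{bad}
|\la|\to\infty,\qquad\Im\la^n/\log|\la|\to\infty,\qquad F(\la)=O(|\la|^{-N})\ \text{ for every }N.
\end{equation}
We call this a \emph{bad sequence}. Conversely, a bad sequence excludes admissibility.

\begin{lem}\label{lem:super}
A supercritical array is not admissible at any nodes $\eta_1,\dots,\eta_m$ that are linearly independent over $\Q$.
\end{lem}

\begin{proof}
If $\delta_{r_*}\equiv0$, then all frequencies of $F$ are positive, so $F$ decays exponentially on the ray $\arg\la=\pi/2n$. Otherwise $F$ is a nonzero polynomial multiplied by
\begin{equation}\label{H}
1-\sum_\gamma R_\gamma(\la)\re^{i\gamma\la},
\end{equation}
with distinct $\gamma>0$ and rational $R_\gamma$. Some $R_\gamma$ is unbounded at infinity if and only if $S(\infty)=\infty$.

Suppose that this is so, and let $\nu=\max_\gamma(\deg R_\gamma)/\gamma>0$. Put $\la=\xi+i\nu\log\xi+z$. Along a sequence $\xi\to\infty$, expression~\eqref{H} converges locally uniformly in $z$ to an exponential sum with at least two terms. By Hadamard's factorisation theorem this limit has a zero. Hurwitz's theorem then gives a bad sequence of zeros of $F$.

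Suppose finally that $1<S(\infty)<\infty$. By Kronecker's theorem we may prescribe the limits of $\re^{i\eta_r\xi}$, $r\geq1$, along a sequence $\xi\to\infty$. We choose them so that $F(\xi+z)/\delta_0(\xi)$ (for odd $n$) or $\pm\Delta(\xi+z)/|\delta_m(\xi)|$ (for even $n$) tends, respectively, to
\[
1-\sum_{r\geq1}|\rho_r(\infty)|\re^{i\eta_rz}\qquad\text{or}\qquad\cos\eta_mz-\sum_{r<m}|\rho_r(\infty)|\cos\eta_rz .
\]
The sign $\pm$ is chosen opposite to that of $\delta_0$. Each limit is negative at $z=0$ and positive far up the imaginary axis. So it has a zero with $\Im z>0$, and Hurwitz's theorem applies again.
\end{proof}

\subsection{An approximation lemma}

Write $\|x\|$ for the distance from $x$ to $2\pi\Z$. Critical arrays lead to the following problem, which is solved in appendix~\ref{appB}.

\begin{lem}\label{lem:dioph}
Let $\mathcal R$ be a finite set, let $\omega_r\in\Z$ for $r\in\mathcal R$, and put $\sigma=\frac12\sum_r(\omega_r)_+$. Let $\xi_l=Al+B+O(1/l)$, with $A>0$, and $\beta_{r,l}=\beta_r+O(1/l)$ be real sequences. For $x\in\R^{\mathcal R}$ define
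\[
D_l(x)=\sum_{r\in\mathcal R}l^{\omega_r}\|\xi_lx_r+\beta_{r,l}\|^2.
\]

\textup{\textbf{(a)}} $\liminf D_l(x)=0$ on a dense set of $x$.

\textup{\textbf{(b)}} If $\sigma>1$, then $D_l(x)\to\infty$ for almost every $x$. If $\sigma\leq1$, then $\liminf D_l(x)=0$ for almost every $x$.

\textup{\textbf{(c)}} Suppose that $1$ and the numbers $\vartheta_r=Ax_r/2\pi$ are algebraic and linearly independent over $\Q$. If $\sigma<1$, then $\liminf D_l(x)=0$. If $\sigma>1$, at least two $\omega_r$ are positive, and $B/A$ and all $\beta_r/\pi$ are rational, then $D_l(x)\to\infty$.
\end{lem}

\section{The case $n$ odd}

\subsection{Alignment of phases}

Let $b$ be critical or subcritical, so that all $\rho_r$ are bounded at infinity. Then $F=\delta_0(1-G)$, where
\[
G(\la)=\sum_{r=1}^m\rho_r(\la)\re^{i\eta_r\la}.
\]
We omit the terms with $\rho_r\equiv0$, and put $\phi_r(\xi)=\eta_r\xi+\arg\rho_r(\xi)$. In the critical case define
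\begin{equation}\label{Q}
Q(\xi)=\xi^k\big(S(\xi)-\Re G(\xi)\big)=\xi^k\sum_r|\rho_r(\xi)|\big(1-\cos\phi_r(\xi)\big)\asymp\sum_r\xi^{k-j_r}\|\phi_r(\xi)\|^2 .
\end{equation}
The derivatives $\phi_r'$ are bounded, so for large $\xi$
\begin{equation}\label{Qmove}
Q(\xi')\leq C\big(Q(\xi)+\xi^k|\xi-\xi'|^2\big),\qquad|\xi-\xi'|\leq1 .
\end{equation}

\begin{lem}\label{lem:odd}
A subcritical array is admissible at all nodes. A critical array is admissible if $Q(\xi)\to\infty$ as $\xi\to\infty$, and is not admissible if $\liminf Q(\xi)=0$.
\end{lem}

\begin{proof}
Since $\rho_r'/\rho_r=O(1/\la)$, we have $|\rho_r(\la)|\leq|\rho_r(\xi)|\re^{Cy/\xi}$. Hence $|G(\la)|\leq S(\xi)\re^{-\eta_1y/2}$ for large $\la\in\Sigma$. Along a bad sequence $|G(\la)|\geq1-\xi^{-n}$, and so
\[
y\leq C\big(S(\xi)-1\big)_++C\xi^{-n}.
\]
As $\xi^{n-1}y\to\infty$, the array must be critical, and $y=O(\xi^{-k})$. The derivative $G'$ is bounded near the real axis, so $G(\xi)=1+O(\xi^{-k})$. Therefore $Q(\xi)=O(1)$ along the sequence. This proves both assertions of admissibility.

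Now let $Q(\xi)\to0$ along a sequence. Then $\|\phi_r(\xi)\|\to0$ whenever $j_r=0$. It follows that, at distance $o(1)$ from $\xi$,
\[
G'\to i\mu,\qquad\mu=\sum_r\eta_r|\rho_r(\infty)|>0 .
\]
By the Cauchy--Schwarz inequality and $\sin^2\phi\leq2(1-\cos\phi)$,
\[
|\Im G(\xi)|\leq\sum_r|\rho_r|\,|\sin\phi_r|\leq\big(2S(\xi)\xi^{-k}Q(\xi)\big)^{1/2}=o(\xi^{-k/2}).
\]
So there is a real $\xi'=\xi+o(\xi^{-k/2})$ at which $G$ is real. By~\eqref{Qmove}, $Q(\xi')\to0$, and thus $G(\xi')=1+(\kappa+o(1))\xi^{-k}$. Consequently
\[
\xi^k\big(G(\xi'+\xi^{-k}z)-1\big)\to\kappa+i\mu z
\]
locally uniformly. By Hurwitz's theorem, $F$ has zeros with imaginary part asymptotic to $\kappa\xi^{-k}/\mu$. Since $k\leq n-2$, they form a bad sequence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main} for odd $n$]
By lemma~\ref{lem:det}, it suffices to prove the theorem for admissibility of a single array $b$, with $\tau(b)$ in place of $\tau$. The subcritical case is in lemma~\ref{lem:odd}. The supercritical case follows from lemma~\ref{lem:super}, because the rationally independent node vectors form a dense $G_\delta$ set of full measure.

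Let $b$ be critical, and choose $r_0\geq1$ with $j_{r_0}=0$. Write $\arg\rho_r(\xi)=\beta_r+O(1/\xi)$. For large integers $l$, define $\xi_l$ by $\phi_{r_0}(\xi_l)=2\pi l$. Then
\[
\xi_l=(2\pi l-\beta_{r_0})/\eta_{r_0}+O(1/l),
\]
and $\xi_l$ depends on no node except $\eta_{r_0}$. By~\eqref{Q}, $Q(\xi_l)\asymp D_l$, where in lemma~\ref{lem:dioph} we take
\[
\mathcal R=\{r\geq1:r\neq r_0,\ \rho_r\not\equiv0\},\qquad x_r=\eta_r,\qquad\omega_r=k-j_r,\qquad\beta_{r,l}=\arg\rho_r(\xi_l).
\]
Here $\sigma=\tau(b)$ and $\vartheta_r=\eta_r/\eta_{r_0}$.

If $Q(\xi)$ is bounded along a sequence, then~\eqref{Q} shows that each $\xi$ lies within $O(\xi^{-k/2})$ of some $\xi_l$. By~\eqref{Qmove}, $Q(\xi_l)$ is bounded along the corresponding $l$. Hence lemma~\ref{lem:odd} gives
\begin{equation}\label{alt}
D_l\to\infty\ \Longrightarrow\ b\text{ is admissible},\qquad\liminf D_l=0\ \Longrightarrow\ b\text{ is not admissible}.
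\end{equation}
Near any node vector, $D_l$ is continuous in all the nodes for large $l$. The two sets in~\eqref{alt} are therefore Borel, and the second is a $G_\delta$. Lemma~\ref{lem:dioph}(a), applied for each fixed $\eta_{r_0}$, shows that the second set is dense. This is part (a). Part (b) follows from lemma~\ref{lem:dioph}(b) and Fubini's theorem. Part (c) follows from lemma~\ref{lem:dioph}(c), whose additional hypotheses are supplied by (H).
\end{proof}

\subsection{Example: the Airy equation}

Let $n=3$, so that the PDE is $q_t=q_{xxx}$. For $d=m-1\geq1$ and $\varepsilon\in\R$, impose
\[
q(0,t)=q(\eta_m,t)=0,\qquad q_{xx}(0,t)+\varepsilon q_x(0,t)=\frac{\sqrt3}d\sum_{r=1}^dq_{xx}(\eta_r,t),
\]
or the corresponding inhomogeneous conditions. We find $\delta_m=0$ and
\[
\delta_0=(1-\alpha^2)(i\la)^2+\varepsilon(1-\alpha)i\la,\qquad\delta_r=-\frac{\sqrt3}d(i\la)^2\quad(1\leq r\leq d).
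\]
Thus $S(\xi)=(1-\sqrt3\,\varepsilon/\xi+\varepsilon^2/\xi^2)^{-1/2}$. If $\varepsilon\leq0$, the problem is well posed for all nodes. If $\varepsilon>0$, then $\tau=(d-1)/2$, and the problem is ill posed for almost all nodes when $d\leq3$. When $d\geq4$, condition (H) holds. The problem is then well posed for almost all nodes and for all rationally independent algebraic nodes, but ill posed on a dense $G_\delta$ set.

\section{The case $n$ even}

\subsection{Splitting of double zeros}

Again let $b$ be critical or subcritical, and omit the terms with $\delta_r\equiv0$. For large $\xi>0$ put
\[
\phi_m=\eta_m\xi+\arg\delta_m(\xi),\qquad\phi_r=\eta_r\xi+\arg(-\delta_r(\xi)),\qquad\varrho_r=|\rho_r(\xi)|\qquad(r<m).
\]
The phase $\phi_0$ is a constant, $0$ or $\pi$. The functions $\varrho_r$ and $\phi_r-\eta_r\xi$ extend analytically to a neighbourhood of infinity. Up to a factor comparable to a power of $|\la|$, the function $\Delta$ equals
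\[
f(\la)=\cos\phi_m(\la)-\sum_{r<m}\varrho_r(\la)\cos\phi_r(\la).
\]
Far out in any horizontal strip, $f$ and its derivatives are bounded. Define $\xi_l$ by $\phi_m(\xi_l)=\pi l$. Then
\begin{equation}\label{fl}
(-1)^lf(\xi_l)=1-S(\xi_l)+E_l,\qquad E_l=\sum_{r<m}\varrho_r(\xi_l)\big(1-(-1)^l\cos\phi_r(\xi_l)\big)\geq0 .
\end{equation}

\begin{lem}\label{lem:even}
A subcritical array is admissible at all nodes. A critical array is admissible if $\xi_l^kE_l\to\infty$, and is not admissible if $\liminf\xi_l^kE_l=0$.
\end{lem}

\begin{proof}
Consider a bad sequence. The coefficients in~\eqref{H} are bounded, so $y$ is bounded along it. Hence $\xi^{n-1}y\to\infty$ and $|f(\la)|\leq\xi^{-2n}$. Passing to a subsequence, we may assume that $y\to y_*$ and
\[
f(\xi+z)\to f_*(z)=\cos(\theta_m+\eta_mz)-\sum_{r<m}c_r\cos(\theta_r+\eta_rz),
\]
where the $\theta_r$ are real, $c_r=\varrho_r(\infty)$ and $\sum c_r\leq1$. Then $f_*(iy_*)=0$.

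Suppose that $y_*>0$. The point $\cos(\theta_m+i\eta_my_*)$ lies on an ellipse with foci $\pm1$. The origin and all the points $\cos(\theta_r+i\eta_ry_*)$, $r<m$, lie strictly inside this ellipse. By convexity $f_*(iy_*)\neq0$, a contradiction. So $y_*=0$.

Since $\Im f(\la)=yf'(\xi)+O(y^3)$, we obtain $f_*(0)=f_*'(0)=0$. That is,
\[
(\cos\theta_m,\sin\theta_m)=\sum_{r<m}c_r\Big(\cos\theta_r,\frac{\eta_r}{\eta_m}\sin\theta_r\Big).
\]
The unit disc is strictly convex and $\eta_r<\eta_m$. Hence $\sum c_r=1$, and $\cos\theta_r=\cos\theta_m=\pm1$ whenever $c_r>0$. With this sign,
\[
\pm f_*(z)=-\mu z^2+O(z^4),\qquad\mu=\frac12\Big(\eta_m^2-\sum_{r<m}c_r\eta_r^2\Big)>0 .
\]
In a small disc of fixed radius about $\xi$ we can therefore write $\pm f=M-\zeta^2$. Here $M$ is the maximum of $\pm f$ on the real diameter, and $\zeta$ is analytic, real on that diameter, with $\zeta'$ close to $\sqrt\mu$. At the points of the bad sequence,
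\[
cy^2\leq(\Im\zeta)^2=\tfrac12\big(|\zeta^2|-\Re\zeta^2\big)\leq\max\{-M,0\}+\xi^{-2n}.
\]
Thus $-M\xi^{2n-2}\to+\infty$. The disc contains a point $\xi_l$ with $(-1)^l=\pm1$ equal to the sign above. By~\eqref{fl},
\[
\xi_l^{2n-2}\big(S(\xi_l)-1-E_l\big)\to+\infty .
\]
So the array is critical, and $\xi_l^kE_l$ is bounded along a subsequence. This proves both assertions of admissibility.

Now suppose that $\xi_l^kE_l\to0$ along a subsequence. By~\eqref{fl}, $(-1)^l\xi_l^kf(\xi_l)\to-\kappa$. The phases with $c_r>0$ align, so $(-1)^lf''(\xi_l)\to-2\mu$. Moreover, at $\xi_l$,
\[
f'=\sum_{r<m}\varrho_r\phi_r'\sin\phi_r-\sum_{r<m}\varrho_r'\cos\phi_r .
\]
The first sum is $O(E_l^{1/2})$ by the Cauchy--Schwarz inequality. Since $|\varrho_r'|\leq C\varrho_r/\xi$, the second is $(-1)^lS'(\xi_l)+O(E_l/\xi_l)$. Hence $f'(\xi_l)=o(\xi_l^{-k/2})$, and
\[
(-1)^l\xi_l^kf(\xi_l+\xi_l^{-k/2}z)\to-\kappa-\mu z^2
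\]
locally uniformly. So $\Delta$ has zeros with imaginary part asymptotic to $(\kappa/\mu)^{1/2}\xi_l^{-k/2}$. Since $k/2<n-1$, they form a bad sequence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main} for even $n$]
By lemmata~\ref{lem:det}, \ref{lem:super} and~\ref{lem:even}, only the critical case remains. Fix $\eta_m$, and write $l=2l'+p$ with $p\in\{0,1\}$. For each $p$, the part of $\xi_l^kE_l$ with $r\geq1$ is comparable to a sum $D_{l'}$ as in lemma~\ref{lem:dioph}, with
\[
\mathcal R=\{1\leq r<m:\delta_r\not\equiv0\},\qquad A=2\pi/\eta_m,\qquad\omega_r=k-j_r,\qquad\beta_{r,l'}=\arg(-\delta_r(\xi_l))-\pi p .
\]
As $j_m=0$, we have $\sigma=\tau$. The term $r=0$ of $E_l$ is nonnegative, and it vanishes for at least one value $p_0$ of $p$. So $b$ is admissible if $D_{l'}\to\infty$ for both values of $p$. It is not admissible if $\liminf D_{l'}=0$ for $p=p_0$. The proof now concludes as it did after~\eqref{alt}.
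\end{proof}

\subsection{Example: the Schr\"odinger problem~\eqref{intro}}

For conditions~\eqref{intro} we find
\[
\delta_0=\la,\qquad\delta_r=\frac{i\la^2}{m-1}\quad(0<r<m),\qquad\delta_m=-i\la^2 .
\]
Thus $S(\xi)=1+1/\xi$ and $\tau=(m-1)/2$. Deleting the term $q(0,t)$ gives $\delta_0=0$ and $\tau=\infty$. If all the nodes are integers congruent to $1$ modulo $4$, then every phase is congruent to $\pi$ at the points $\xi\in3\pi/2+2\pi\Z$. So $E_l=0$ infinitely often, and the problem is ill posed. Together with theorem~\ref{thm:main}, this proves all the claims made about~\eqref{intro} in the introduction.

\section{Rationally dependent nodes}

Relations among the nodes allow a much wider range of behaviour. Let $n$ be odd, let $\eta_m=1$, and let $P_1,\dots,P_m$ be polynomials of degree at most $n-1$. We perturb the periodic problem by imposing conditions whose homogeneous form is
\begin{equation}\label{per}
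\begin{gathered}
\partial_x^jq(0,t)=\partial_x^jq(1,t),\qquad0\leq j\leq n-2,\\
\partial_x^{n-1}q(0,t)-\partial_x^{n-1}q(1,t)=n\sum_{r=1}^mP_r(\partial_x)q(\eta_r,t).
\end{gathered}
\end{equation}
Put
\[
u(\la)=(i\la)^{1-n}\sum_{r=1}^mP_r(i\la)\re^{i\eta_r\la},\qquad u_l=u(2\pi l).
\]
Every sequence $\sum_{j<n}\sum_rc_{jr}l^{-j}\re^{2\pi il\eta_r}$ is of the form $u_l$. It satisfies the smallness hypothesis below after multiplication by a positive constant.

\begin{thm}\label{thm:universal}
Suppose that $u_l$ is real for all integers $l\neq0$, and that the moduli of the coefficients of $z^{n-1}$ in the $P_r(z)$ sum to at most $1/(50n)$. Then the problem with conditions~\eqref{per} is well posed if and only if, for some $C$,
\[
u_l\leq C|l|^{1-n}\log|l|\qquad\text{for all large }|l|.
\]
\end{thm}

\begin{proof}
Replacing $b$ by $\bar b$ replaces $u_l$ by $u_{-l}$. By lemma~\ref{lem:det}, it suffices to show that $b$ is admissible if and only if the bound holds as $l\to+\infty$.

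Let $\la_p=\alpha^p\la$ for $|p|\leq h$, and let $V_p$ be the vector with entries $(i\la_p)^j$, $0\leq j<n$. The vector $(0,\dots,0,n)^{\mathsf T}$ equals $\sum_p(i\la_p)^{1-n}V_p$. Now $F$ is the determinant of $[\sum_r\bb^r(\la)\re^{i\eta_r\la},\mathcal B(\la)]$. In the basis $(V_p)$ this matrix is a rank one perturbation of a diagonal matrix, whose entries are $1-\re^{i\la}$ for $p=0$, $1$ for $p>0$, and $-1$ for $p<0$. It follows that $F$ is a nonzero monomial multiplied by
\[
(1-\re^{i\la})(1+E(\la))-u(\la),\qquad E(\la)=\sum_{p<0}(i\la_p)^{1-n}P_m(i\la_p).
\]
Put $v=u/(1+E)$ and $f=1-\re^{i\la}-v$. For large $\la$ with $y\geq-\frac14$, the hypothesis gives $|E|,|v|,|v'|\leq\frac1{50}$.

On the circles $|\la-2\pi l|=\frac14$, and outside them in the upper half plane, we have $|1-\re^{i\la}|\geq\frac15$. So $f$ is bounded away from zero there. By Rouch\'e's theorem, $f$ has exactly one zero $2\pi l+z_l$ inside each circle. Inside the circle $|f'+i|<\frac13$, and therefore
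\[
f(\la)=-i(\la-2\pi l-z_l)(1+\chi(\la)),\qquad|\chi|<\tfrac13 .
\]
Setting $\la=2\pi l$ gives $z_l=iu_l/((1+E)(1+\chi))$. Hence $\Im z_l=a_lu_l$ with $\frac12\leq a_l\leq2$.

If $u_l\leq Cl^{1-n}\log l$, these formulae give $|f(\la)|\geq|\la|^{-n}$ on $W_{C'}$ for large $C'$. Otherwise a subsequence of the zeros is a bad sequence.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:Littlewood}]
The conditions have the form~\eqref{per} with $n=5$. The moduli of the top coefficients sum to at most $16/5000<1/250$, and
\[
u_l=\frac1{5000}\Big[\frac\kappa{4\pi^2l^2}-16\sin^2(\pi l\theta_1)\sin^2(\pi l\theta_2)\Big].
\]
If $\kappa<(8\pi\mathcal L)^2$, then $u_l<0$ for all large $|l|$. If $\kappa>(8\pi\mathcal L)^2$, then $u_l\geq c\,l^{-2}$ for infinitely many $l$, and this exceeds every multiple of $l^{-4}\log l$. Theorem~\ref{thm:universal} gives the result.
\end{proof}

\section{Conclusions}

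For every odd order, one explicit index decides which multipoint conditions are well posed for all nodes, which for almost all nodes, and which for almost none. The same holds at every even order for real conditions of Bitsadze--Samarskii type. The remaining node vectors cannot be classified without deciding questions such as Littlewood's conjecture.

We have not classified general conditions of even order, where the determinant contains all the differences $\eta_r-\eta_{r'}$. Theorem~\ref{thm:main}(c) also leaves open algebraic nodes when $\tau=1$, and when $\tau>1$ but (H) fails.

\appendix

\section{Appendix: Proof of proposition~\ref{prop:Hadamard}}\label{appA}

\begin{proof}
Suppose that the problem is well posed. The map from smooth solutions of the PDE to their data is a continuous linear bijection of Fr\'echet spaces. So $\sup|q|\leq C_0(\|q_0\|_{C^N}+\|g\|_{C^N})$ for some $C_0,N$. Applying this to $q=\re^{st}v(x)$, with $\Re s\geq1$, and using~\eqref{interp}, we obtain
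\[
\re^{T\Re s}\|v\|_\infty\leq C_1|s|^N\big(\|v\|_\infty+\re^{T\Re s}|Uv|\big).
\]
For large $C$ we have $\re^{T\Re s}\geq2C_1|s|^N$ on $\Omega_C$. This gives~\eqref{est}, with $N+1$ in place of $N$.

Conversely, assume~\eqref{est}. For $s\in\Omega_C$ there is a unique row $\Phi(x,s)$ of $n$ solutions of the ordinary differential equation with $U\Phi=I$. It is analytic in $s$, and by~\eqref{interp} each of its $x$-derivatives is polynomially bounded.

To prove existence, extend $q_0$ to a test function on $\R$ and subtract the solution of the PDE on the whole line. By compatibility, this reduces the data to $q_0=0$ and a function $g$ vanishing to infinite order at $t=0$. Extend $g$ smoothly to $[0,\infty)$ with bounded support. Its Laplace transform $\tilde g$ decays faster than any power of $|s|$ in $\Re s\geq0$. Set
\[
q(x,t)=\frac1{2\pi i}\int_{\partial\Omega_C}\re^{st}\Phi(x,s)\tilde g(s)\D s,
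\]
with the contour oriented upwards. On it $|\re^{st}|\leq(2+|s|)^{CT}$, so $q$ is smooth and solves the PDE. Closing the contour to the right gives $q(x,0)=0$. In the integral for $Uq$ the contour may be moved to a vertical line, and this gives $Uq=g$.

To prove uniqueness, let $q$ be a solution with zero data, and put $\tilde q=\int_0^T\re^{-st}q\D t$. Then
\[
s\tilde q+i(-i\partial_x)^n\tilde q=-\re^{-sT}q(\cdot,T),\qquad U\tilde q=0 .
\]
Let $w$ solve the same equation with zero Cauchy data at $x=0$. As $s\to+\infty$, we have $\|w\|_{C^{n-1}}=O(\re^{-sT+C's^{1/n}})$. Since $\tilde q=w-\Phi Uw$, it follows that $\tilde q(x,s)=O(\re^{-sT'})$ for every $T'<T$. A continuous function on $[0,T]$ whose Laplace transform has this decay vanishes on $[0,T']$; see~\cite[chapter 4, lemma 1.1]{Paz}. Hence $q=0$.
\end{proof}

\section{Appendix: Proof of lemma~\ref{lem:dioph}}\label{appB}

We use four classical results. Here $|\cdot|$ is the maximum norm, $d$ is the dimension, and $|\cdot|_\Z$ is the distance to the integer lattice.
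\begin{enumerate}
\item[(i)] \emph{Transference}~\cite[chapter V, theorem XVII]{Cas}. Suppose that $|u\cdot\vartheta|_\Z\geq\mu$ for all $u\in\Z^d$ with $0<|u|\leq X$. Then for every $\theta\in\R^d$ there is an integer $l$ with $|l|\leq C_d/\mu$ and $|l\vartheta-\theta|_\Z\leq C_d/X$.
\item[(ii)] \emph{Cassels' lemma}~\cite{BV}. Given a sequence of cubes with diameters tending to zero, shrink each about its centre by the same factor. The set of points lying in infinitely many cubes changes only by a null set.
\item[(iii)] \emph{Schmidt's theorem}~\cite{Sch}. Let $1,\vartheta_1,\dots,\vartheta_d$ be algebraic and linearly independent over $\Q$, and let $\varepsilon>0$. Then $\prod_r|L\vartheta_r|_\Z<L^{-1-\varepsilon}$ for only finitely many positive integers $L$.
\item[(iv)] \emph{Niederreiter's estimate}~\cite{Nie}. Under the same hypotheses, the points $l\vartheta$ modulo $\Z^d$, $1\leq l\leq N$, have discrepancy $O(N^{-1+\varepsilon})$.
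\end{enumerate}

\begin{proof}[Proof of lemma~\ref{lem:dioph}]
With $\vartheta_r=Ax_r/2\pi$, we have
\begin{equation}\label{phase}
\xi_lx_r+\beta_{r,l}=2\pi l\vartheta_r+Bx_r+\beta_r+O(1/l).
\end{equation}

(a) The function $D_l$ vanishes on a grid of mesh $O(1/l)$. So each set $\bigcup_{l>N}\{D_l<1/N\}$ is open and dense, and Baire's theorem applies.

(b) In a bounded box, the set $\{D_l\leq C\}$ has measure $O(l^{-\sigma})$. If $\sigma>1$, the Borel--Cantelli lemma gives $D_l\to\infty$ almost everywhere.

Let $\sigma\leq1$. Put $\mathcal A=\{r:\omega_r>0\}$ and $d=|\mathcal A|$. Then $d\leq2$, and $\omega_r/2\leq1/d$ for $r\in\mathcal A$. If $d\geq1$, we claim that
\begin{equation}\label{claim}
\liminf_{l\to\infty}\ l^{1/d}\max_{r\in\mathcal A}\|\xi_lx_r+\beta_{r,l}\|=0\qquad\text{for almost every }(x_r)_{r\in\mathcal A}.
\end{equation}
For each positive integer $X$, the hypothesis of (i) with $\mu=\varepsilon X^{-d}$ fails on a set of $\vartheta\in[0,1]^d$ of measure at most $C\varepsilon$. By Fatou's lemma, for almost every $\vartheta$ there is an $\varepsilon>0$ for which it holds for infinitely many $X$. By translating $\theta$ by a multiple of $\vartheta$, we may take the integer $l$ of (i) in $[C_d/\mu,4C_d/\mu]$. Since $\theta$ is arbitrary and $1/l\leq l^{-1/d}$, equation~\eqref{phase} shows that the lower limit in~\eqref{claim} is finite almost everywhere.

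Thus almost every $x$ lies, for some integer $N$, in infinitely many of the cubes
\[
\big\{x:|\xi_lx_r+\beta_{r,l}-2\pi p_r|\leq Nl^{-1/d}\text{ for all }r\in\mathcal A\big\},\qquad p\in\Z^{\mathcal A}.
\]
By (ii), applied in bounded regions, $N$ may be replaced by any positive constant after discarding a null set. This proves~\eqref{claim}.

Fix $(x_r)_{r\in\mathcal A}$ as in~\eqref{claim}, and a sequence of $l$ realising the lower limit. If $d=0$, take all $l$. For each such $l$, the cubes $|\xi_lx_r+\beta_{r,l}-2\pi p_r|\leq\pi$ in the remaining coordinates cover the whole space. By (ii), for almost every choice of these coordinates, the remaining distances $\|\xi_lx_r+\beta_{r,l}\|$ tend to zero together along a subsequence. Their exponents satisfy $\omega_r\leq0$, so $D_l\to0$ along it. Fubini's theorem completes part (b).

(c) Let $\sigma<1$, and let $\varepsilon>0$ be small. A box in the torus with sides $N^{-(\omega_r)_+/2-\varepsilon}$ has volume $N^{-\sigma-|\mathcal R|\varepsilon}$. By (iv), for large $N$ every such box contains a point $l\vartheta$ with $N<l\leq2N$. The error in~\eqref{phase} is smaller than each side. Hence $\liminf D_l=0$.

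Let $\sigma>1$, with the additional hypotheses, and suppose that $D_l$ is bounded along a subsequence. Let $M$ be a common denominator of $B/A$ and the $\beta_r/2\pi$, and put $L=M(l+B/A)$. By~\eqref{phase},
\[
|L\vartheta_r|_\Z=O\big(L^{-\min\{\omega_r/2,\,1\}}\big),\qquad r\in\mathcal A .
\]
Since $\sigma>1$ and $|\mathcal A|\geq2$, these exponents sum to at least $3/2$. This contradicts (iii).
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} C. E. Avellar and J. K. Hale, \emph{On the zeros of exponential polynomials}, J. Math. Anal. Appl. \textbf{73} (1980), 434--452.

\bibitem{BV} V. Beresnevich and S. Velani, \emph{A note on zero-one laws in metrical Diophantine approximation}, Acta Arith. \textbf{133} (2008), 363--374.

\bibitem{BS} A. V. Bitsadze and A. A. Samarskii, \emph{On some simple generalizations of linear elliptic boundary problems}, Dokl. Akad. Nauk SSSR \textbf{185} (1969), 739--740.

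\bibitem{BD} D. G. Bourgin and R. Duffin, \emph{The Dirichlet problem for the vibrating string equation}, Bull. Amer. Math. Soc. \textbf{45} (1939), 851--858.

\bibitem{Cas} J. W. S. Cassels, \emph{An introduction to Diophantine approximation}, Cambridge University Press, 1957.

\bibitem{Cha} J. Chazarain, \emph{Probl\`emes de Cauchy abstraits et applications \`a quelques probl\`emes mixtes}, J. Funct. Anal. \textbf{7} (1971), 386--446.

\bibitem{EKL} M. Einsiedler, A. Katok and E. Lindenstrauss, \emph{Invariant measures and the set of exceptions to Littlewood's conjecture}, Ann. of Math. \textbf{164} (2006), 513--560.

\bibitem{FP} A. S. Fokas and B. Pelloni, \emph{Two-point boundary value problems for linear evolution equations}, Math. Proc. Cambridge Philos. Soc. \textbf{131} (2001), 521--543.

\bibitem{GW} S. J. Greenfield and N. R. Wallach, \emph{Global hypoellipticity and Liouville numbers}, Proc. Amer. Math. Soc. \textbf{31} (1972), 112--114.

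\bibitem{MS} P. D. Miller and D. A. Smith, \emph{The diffusion equation with nonlocal data}, J. Math. Anal. Appl. \textbf{466} (2018), 1119--1143.

\bibitem{Nie} H. Niederreiter, \emph{Methods for estimating discrepancy}, in Applications of number theory to numerical analysis, Academic Press, 1972, 203--236.

\bibitem{NS} B. Normatov and D. A. Smith, \emph{The Airy equation with nonlocal conditions}, arXiv:2306.11273.

\bibitem{OW} J. Ouaknine and J. Worrell, \emph{Positivity problems for low-order linear recurrence sequences}, Proc. ACM--SIAM Symposium on Discrete Algorithms, 2014, 366--379.

\bibitem{Paz} A. Pazy, \emph{Semigroups of linear operators and applications to partial differential equations}, Springer, 1983.

\bibitem{Pel} B. Pelloni, \emph{Well-posed boundary value problems for linear evolution equations on a finite interval}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 361--382.

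\bibitem{PS} B. Pelloni and D. A. Smith, \emph{Nonlocal and multipoint boundary value problems for linear evolution equations}, arXiv:1511.07244.

\bibitem{Ryn} B. P. Rynne, \emph{Spectral properties and nodal solutions for second-order, $m$-point, boundary value problems}, Nonlinear Anal. \textbf{67} (2007), 3318--3327.

\bibitem{Sch} W. M. Schmidt, \emph{Simultaneous approximation to algebraic numbers by rationals}, Acta Math. \textbf{125} (1970), 189--201.

\bibitem{Smi1} D. A. Smith, \emph{Well-posed two-point initial-boundary value problems with arbitrary boundary conditions}, Math. Proc. Cambridge Philos. Soc. \textbf{152} (2012), 473--496.

\bibitem{Smi2} D. A. Smith, \emph{Well-posedness and conditioning of 3rd and higher order two-point initial-boundary value problems}, arXiv:1212.5466.

\end{thebibliography}
\end{document}
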